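\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\HH{{\mathbb H}} \def\RR{{\mathbb R}} \def\CC{{\mathbb C}}
\def\P{{\mathbb P}} \def\E{{\mathbb E}}
\def\s{{\bf s}} \def\z{{\bf z}} \def\cc{{\bf c}} \def\1{{\bf 1}}
\def\cA{{\cal A}} \def\cE{{\cal E}} \def\cG{{\cal G}}
\def\eps{\varepsilon} \def\<{\langle} \def\>{\rangle}
\def\Re{\operatorname{Re}} \def\Im{\operatorname{Im}}
\def\pf{\noindent{\bf Proof.} } \def\qed{{\hfill $\Box$ \bigskip}}

\begin{document}
\title{\bf Analyticity of SLE in multiply connected domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D$ be a standard slit domain and $0<\kappa\le4$. Conformal restriction singles out one ${\rm SLE}_\kappa$ measure on curves from $\xi\in\RR$ to $\infty$ in $D$. Its total mass, the partition function, determines the drift of the associated stochastic Komatu-Loewner evolution. We prove that the partition function is real analytic jointly in $\xi$ and the endpoints of the slits. The same holds for the mass of any set of homotopy classes, with any number of punctures. We also prove that all multi-point left passage probabilities and Green's functions of chordal ${\rm SLE}_\kappa$, $\kappa\le4$, in the half plane are real analytic.

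The proof does not use the null vector equation. We produce a change of moduli by deforming the conformal structure in many small discs, and show that the curve misses most of them, outside an event of exponentially small mass.
\end{abstract}

\noindent{\bf AMS 2020 Mathematics Subject Classification}: Primary 60J67; Secondary 30C62, 30C20, 35A18

\smallskip\noindent{\bf Keywords and phrases}: Stochastic Komatu-Loewner evolution, partition function, conformal restriction, real analyticity, quasiconformal deformation, Brownian loop measure

{\small\tableofcontents}

\section{Introduction}

Schramm \cite{S1} found that conformal invariance and the domain Markov property determine a random curve in a simply connected domain up to one parameter $\kappa$. In a multiply connected domain the moduli change as the curve grows, and this rigidity is lost. Building on Bauer and Friedrich \cite{BF}, Chen and Fukushima \cite{CF} showed that in a slit domain the two properties lead, under a regularity hypothesis, to a stochastic Komatu-Loewner evolution ${\rm SKLE}_{\alpha,b}$. Its coefficients $\alpha$ and $b$ are essentially arbitrary homogeneous functions of the slits. For $\kappa\le4$, conformal restriction provides a canonical choice \cite{KS,L2,L3,D2}. It has $\alpha=\sqrt\kappa$, and its drift is determined by a partition function $Z$.

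Conformal field theory regards $Z$ as a correlation function and predicts that it is real analytic in the moduli (cf.\ \cite{FS}). Less has been proved. Finiteness is due to Lawler \cite{L3} for $\kappa\le8/3$ and for annuli, and to Aru and Bordereau \cite{AB} for the remaining cases considered here. Smoothness, given finiteness, was proved by Dub\'edat \cite{D2} by applying H\"ormander's theorem to the null vector equation; see also \cite{JL} for annuli. That equation is of parabolic type, and already the heat equation has smooth solutions that are not analytic. We know of no earlier proof of analyticity beyond special cases with explicit formulas.

In this paper we prove the prediction for every $\kappa\le4$ and every number of slits (Theorem \ref{T:main}). The result has content even without slits. It shows that the probability that SLE passes on prescribed sides of $n$ given points is real analytic. Formulas for this probability are known for $n=1$ \cite{S2}, and for $n=2$, $\kappa=8/3$ \cite{BV}. The same method gives analyticity of the multi-point Green's functions (Theorem \ref{T:green}), whose existence and local H\"older continuity were proved by Rezaei and Zhan \cite{RZ2}.

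\medskip
Here is the setting. Fix $\kappa\in(0,4]$ and put
\[
h=\frac{6-\kappa}{2\kappa},\qquad \cc=h(3\kappa-8).
\]
Let $\P_\xi$ be the law of chordal ${\rm SLE}_\kappa$ from $\xi$ to $\infty$ in the upper half plane $\HH$. The curve $\gamma$ is simple, tends to $\infty$ and misses any given point \cite{RS}. Write $m_D(A,A')$ for the Brownian loop measure \cite{LW} of the loops in $D$ that meet both $A$ and $A'$. Let $D=\HH\setminus K$, where $K\subset\HH$ is a finite disjoint union of slits and closed Jordan discs. Lawler's measure is
\begin{equation}\label{e:Q}
Q_{D,\xi}(d\gamma)=\1_{\{\gamma\cap K=\emptyset\}}\exp\Big(\frac\cc2\,m_\HH(\gamma,K)\Big)\P_\xi(d\gamma).
\end{equation}
It has the following properties \cite{L3}, the second of which comes from the restriction formula of \cite{LSW}.
\begin{description}
\item[(Q.1)] If $K'\subset D$ is a finite disjoint union of closed Jordan discs, then
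\[
Q_{D\setminus K',\xi}=\1_{\{\gamma\cap K'=\emptyset\}}\exp\big(\tfrac\cc2 m_D(\gamma,K')\big)\,Q_{D,\xi}.
\]
\item[(Q.2)] If $\phi:D\to D'$ is conformal and $\phi(z)=z+o(1)$ at $\infty$, then $\phi_*Q_{D,\xi}=\phi'(\xi)^h\,Q_{D',\phi(\xi)}$.
\end{description}

A {\it standard slit domain} $D(\s)$ is the complement in $\HH$ of $N$ disjoint horizontal segments, whose heights and endpoints form a vector $\s\in\RR^{3N}$. Let $\z=(z_1,\dots,z_n)$ be distinct points of $D(\s)$, and let $\cA$ be a set of homotopy classes of curves from $\xi$ to $\infty$ in $D(\s)\setminus\{z_1,\dots,z_n\}$. Homotopy classes for nearby parameters are identified by continuous transport. We study
\[
Z_\cA(\xi,\s,\z):=Q_{D(\s),\xi}(\gamma\in\cA),
\]
and write $Z(\xi,\s)$ for the total mass.

We also need the Loewner maps $g_t:\HH\setminus\gamma[0,t]\to\HH$, driven by $W_t=\xi+\sqrt\kappa B_t$. Put
\[
\theta_t(z)=\arg(g_t(z)-W_t),\qquad p_t(z)=-\Im\frac1{g_t(z)-W_t}.
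\]
Let $G_t$ be the Green function of $\HH\setminus\gamma[0,t]$, with singularity $-\log|z-w|$, and ${\rm rad}_t(z)$ the conformal radius of this domain at $z$. Loewner's equation and It\^o's formula give
\begin{equation}\label{e:ito}
\begin{gathered}
d\theta_t=\sqrt\kappa\,p_t\,dB_t+(\kappa-4)p_t^2\cot\theta_t\,dt,\\
\partial_tG_t(z,w)=-4p_t(z)p_t(w),\qquad \partial_t\log{\rm rad}_t=-4p_t^2 .
\end{gathered}
\end{equation}

\medskip
The proof occupies Sections \ref{S:2} to \ref{S:5}. In Section \ref{S:2} we deform the conformal structure in $M$ discs of radius of order $M^{-1/2}$. We show that a function of the moduli is analytic if, up to an error $O(2^{-M})$, it is a sum of terms each of which is holomorphic in the deformations of more than half of the discs. Deducing analyticity from an expansion with exponentially small remainder is familiar from percolation \cite{K}, where the parameter is a local density. Here Schiffer's interior variations turn the moduli into local parameters.

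Section \ref{S:3} shows that a deformation in discs missed by the curve changes the weight of the curve by a holomorphic factor of size $e^{O(M)}$. Section \ref{S:4} shows that the curve does miss most of the discs. For $\cc>0$ the weight in \eqref{e:Q} is unbounded, and we control it by an explicit supermartingale. This also bounds $Z$, so the finiteness results quoted above are not used. The main theorems are proved in Section \ref{S:5}, and Section \ref{S:6} applies them to SKLE.

We do not treat $\kappa>4$, curves joining different boundary components, surfaces of positive genus, or the dependence on $\kappa$.

The letter $C$ denotes constants that may change from line to line and never depend on $M$. The open disc with centre $z$ and radius $r$ is $B(z,r)$.

\section{Quasiconformal deformations and a criterion for analyticity}\label{S:2}

\subsection{Deformations of circle domains}

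A {\it circle domain} is the complement in $\HH$ of $N$ disjoint closed discs contained in $\HH$. We mark a point $\xi\in\RR$ and $n$ interior points. These points, the centres and the radii form a vector $x\in\RR^k$, $k=1+3N+2n$, and we write $D_x$ for the marked domain. Fix $x_0$.

We regard complex valued $L^\infty$ functions as $\RR^2$-valued. The complexification of this real Banach space consists of $\CC^2$-valued functions, with the supremum norm. A map is real analytic near a point if it has a bounded holomorphic extension to a ball of the complexification.

Let $\mu\in L^\infty(D_{x_0})$, $\|\mu\|<1$, be supported in a fixed bounded set. Extend it to a Beltrami coefficient on $\CC$ that is invariant under the reflections in $\RR$ and in the circles, and vanishes on the limit set. Let $w_\mu$ be the quasiconformal map of $\CC$ with this coefficient and with $w_\mu(z)=z+o(1)$ at $\infty$. It conjugates each of the reflections to a reflection, so it maps $D_{x_0}$ onto a marked circle domain. Denote the parameter of the image by $\varpi(\mu)$. By Koebe's uniqueness theorem, $w_\mu$ is the only quasiconformal map of $D_{x_0}$ onto a circle domain with coefficient $\mu$ and this normalization.

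By the Ahlfors-Bers theorem \cite{AhB}, $w_\mu(z)$ depends holomorphically on the extended coefficient, locally uniformly in $z$, and its derivative at $\mu=0$ is the Cauchy transform. Hence $\varpi$ is real analytic. So is $w_\mu'(z)$ on the subspace of those $\mu$ that vanish in a given neighbourhood of $z$.

Fix a disc $\Omega$ whose closure lies in $D_{x_0}$ and contains no marked point. For $x$ near $x_0$, choose diffeomorphisms $\psi_x$ of $\overline\HH$ carrying $D_{x_0}$ onto $D_x$ as follows. The difference $\psi_x-{\rm id}$ is linear in $x-x_0$, has compact support and vanishes on $\Omega$. Moreover $\psi_x$ is affine near each hole and is a translation near each marked point. The Beltrami coefficient $\mu_x$ of $\psi_x$ is real analytic in $x$.

For $\nu\in L^\infty(\Omega)$, let $w_{x,\nu}$ be the map constructed above for $D_x$ and $\nu$, and let $\Pi(x,\nu)$ be the parameter of its image. By uniqueness,
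\[
w_{x,\nu}\circ\psi_x=w_{\mu_x+\nu}\ \hbox{ on }D_{x_0},\qquad \Pi(x,\nu)=\varpi(\mu_x+\nu),\qquad \Pi(x,0)=x .
\]
Therefore $\Pi$, and the derivatives of $w_{x,\nu}$ at the marked points, are real analytic near $(x_0,0)$.

\begin{lem}\label{L:q}
For each $\omega\in\RR^k\setminus\{0\}$ there is a holomorphic function $q_\omega\not\equiv0$ on $\Omega$, linear in $\omega$, such that
$\omega\cdot\partial_\nu\Pi(x_0,0)\nu=\Re\int_\Omega q_\omega\nu$.
\end{lem}

\pf By the formula for the derivative of $w_\mu$, we have $\omega\cdot\varpi'(0)\mu=\Re\int q_\omega\mu$ for a locally integrable $q_\omega$ on $D_{x_0}$. Let $v$ be smooth with compact support in $D_{x_0}$ minus the marked points. The map ${\rm id}+tv$ fixes all parameters and has coefficient $t\bar\partial v+O(t^2)$. Thus $\Re\int q_\omega\bar\partial v=0$, and by Weyl's lemma $q_\omega$ is holomorphic off the marked points. It is not identically zero, because $\varpi(\mu_x)=x$ shows that $\varpi'(0)$ is onto. \qed

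Let $\phi_\s$ be the conformal map of $D(\s)$ onto a circle domain with $\phi_\s(z)=z+o(1)$. Diffeomorphisms $\psi$ like those above carry one marked slit domain $D(\s_0)$ onto nearby ones. Then $\phi_\s\circ\psi\circ\phi_{\s_0}^{-1}=w_\mu$, where $\mu$ is real analytic in $(\xi,\s,\z)$ and vanishes near the marked points. Consequently
\begin{equation}\label{e:slit}
\hbox{$\phi_\s'(\xi)$ and the parameter $x$ of $\phi_\s(D(\s))$ are real analytic in $(\xi,\s,\z)$.}
\end{equation}

\subsection{The criterion}

An {\it array of ratio} $L\ge4$ is a family of $M\ge1$ disjoint open discs $U_i\subset\Omega$, together with the concentric discs $V_i$ that are $L$ times smaller. For $J\subset\{1,\dots,M\}$ put $V_J=\bigcup_{i\in J}V_i$, and put $V=\bigcup_iV_i$.

\begin{thm}\label{T:crit}
Let $f$ be a bounded Borel function near $x_0$. Suppose there are $L\ge4$, $r_0>0$, $C_1\ge1$ and a ball $O$ centred at $x_0$ with the following property. For every array of ratio $L$ and every $\nu\in L^\infty(V)$ with $\|\nu\|<r_0$,
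\[
f(\Pi(x,\nu))\,dx=\sum_{J\subset\{1,\dots,M\}}F_J(\nu;dx)\quad\hbox{on }O,
\]
where the $F_J$ are finite measures, Borel in $\nu$ on finite dimensional subspaces, and
\begin{description}
\item{\rm(i)} $\sum_{|J|\le M/2}F_J(\nu;O)\le C_12^{-M}$;
\item{\rm(ii)} when $\nu$ is fixed outside $V_J$, the measure $F_J$ extends holomorphically in $\nu|_{V_J}$ to the complexified ball of radius $r_0$, with total variation at most $C_1^M$.
\end{description}
Then $f$ agrees almost everywhere near $x_0$ with a real analytic function.
\end{thm}

\pf Translate the parameter so that $x_0=0$. For $y,\omega\in\RR^k$ and $u\in\CC^k$ put
\[
e(u)=\exp\Big(i\omega\cdot u-|\omega|\sum_l(u_l-y_l)^2\Big),\qquad I(y,\omega)=\int_{|u|<2\rho}f(u)e(u)\,du .
\]
By the Bros-Iagolnitzer characterization of analyticity (\cite{Sj}, \cite[Chapter V]{BCH}), it suffices to find $\rho,\delta>0$ such that $|I(y,\omega)|\le Ce^{-\delta|\omega|}$ for all $|y|\le\rho/4$ and all large $|\omega|$. Note that
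\begin{equation}\label{e:kernel}
|e(u)|\le\exp\big(-\omega\cdot\Im u+|\omega|\,|\Im u|^2\big).
\end{equation}

{\it Step 1: the array.} Write $\hat\omega=\omega/|\omega|$. By Lemma \ref{L:q} and compactness of the sphere, there are $\ell,a_0>0$ such that each $q_{\hat\omega}$ has modulus at least $a_0$ on some square of side $\ell$ in $\Omega$. Put $a=a_0\pi\ell^2/(4L^2)$. We shall fix a large number $T$, then a small $\rho$, then a small $r<\min(\rho,r_0)$. For large $|\omega|$ there is a perfect square $M$ with
\begin{equation}\label{e:M}
T\le|\omega|ra/M\le4T .
\end{equation}
Cut the square into $M$ equal squares and let the $U_i$ be their inscribed discs. Put
\[
\nu_i=\frac{\overline{q_{\hat\omega}}}{|q_{\hat\omega}|}\1_{V_i},\qquad \nu^t=r\sum_it_i\nu_i\quad(t\in\CC^M,\ |t_i|\le1),
\]
the last sum being taken in the complexification. Then $\|\nu^t\|\le r$, and
\begin{equation}\label{e:ai}
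\hat\omega\cdot\partial_\nu\Pi(0,0)\nu_i=\int_{V_i}|q_{\hat\omega}|\ge a/M .
\end{equation}
Since $\Pi$ is analytic and $\Pi(x,0)=x$, we have for real $x$ with $|x|<\rho$
\begin{equation}\label{e:taylor}
\Pi(x,\nu^t)=x+\partial_\nu\Pi(0,0)\nu^t+O(\rho r),\qquad \partial_x\Pi(x,\nu^t)={\rm Id}+O(r).
\end{equation}
The implied constants depend only on $\Pi$.

{\it Step 2: change of variables.} Let $r/\rho$ be small and $t\in[-1,1]^M$. By \eqref{e:taylor}, $x\mapsto\Pi(x,\nu^t)$ is a diffeomorphism of $\{|x|<\rho\}$ onto a set lying between the balls of radii $\rho/2$ and $2\rho$. Outside the smaller ball $|e(u)|\le e^{-|\omega|\rho^2/16}$. Changing variables and averaging over $t$ gives
\[
I(y,\omega)=\sum_JI_J+O\big(e^{-|\omega|\rho^2/16}\big),
\]
where
\[
I_J=2^{-M}\int_{[-1,1]^M}dt\int_{|x|<\rho}e(\Pi(x,\nu^t))\,\det\partial_x\Pi(x,\nu^t)\,F_J(\nu^t;dx).
\]
The determinant has modulus at most $2$, for complex $t$ as well. For real $t$ we have $|e(\Pi)|\le1$, so (i) gives $\sum_{|J|\le M/2}|I_J|\le2C_12^{-M}$.

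{\it Step 3: change of contours.} Let $|J|>M/2$. By (ii), for each $i\in J$ we may replace the segment $[-1,1]$ by the upper unit semicircle. On the new contours, \eqref{e:kernel}--\eqref{e:taylor} yield
\[
|e(\Pi(x,\nu^t))|\le\exp\Big(-T\sum_{i\in J}\Im t_i+C|\omega|\rho r\Big),
\]
where $C$ depends only on $\Pi$. If $\rho\le a/(4CT)$, then $C|\omega|\rho r\le M$ by \eqref{e:M}. Since $\frac12\int_0^\pi e^{-T\sin\varphi}d\varphi\le2/T$, for $T\ge2$ we obtain
\[
\sum_{|J|>M/2}|I_J|\le2\cdot2^M\,C_1^M\,e^M\,(2/T)^{M/2}.
\]
We fix $T$ so large that this is at most $2\cdot2^{-M}$ for all $M$. Finally $M\ge|\omega|ra/(4T)$ by \eqref{e:M}, so $I(y,\omega)$ decays exponentially. \qed

\section{The Brownian loop measure under deformation}\label{S:3}

For a domain $D\subset\HH$, let $H^1_0(D)$ be the completion of $C_c^\infty(D)$ in the Dirichlet norm. For a closed subset $A$ of $D$, let $P_A$ be the orthogonal projection onto the orthogonal complement of $H^1_0(D\setminus A)$. It is the operator of harmonic extension from $A$. If $A,A'$ are disjoint and closed in $D$, and one of them is compact, then
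\[
\exp(-m_D(A,A'))=\det(I-P_AP_{A'}P_A).
\]
This is \cite[Proposition 2.2]{D1} for smooth curves. It extends to closed sets by monotone approximation. The determinant exists because functions in the range of $P_A$ are harmonic near $A'$, and vice versa.

The distributions of finite energy on $A$ are the bounded functionals on $H^1_0(D)$ that vanish on $H^1_0(D\setminus A)$. On this space let $\cG_D$ be the Green energy, that is, the squared dual norm. If $u$ represents $\sigma$, then $\cG_D(\sigma)=\|u\|^2$ and $\cG_{D\setminus A'}(\sigma)=\|(I-P_{A'})u\|^2$. Hence
\begin{equation}\label{e:det}
m_D(A,A')=\log\det\big(\cG_D/\cG_{D\setminus A'}\big).
\end{equation}
Here the quotient denotes the operator that represents the first form with respect to the second. It is at least $I$, and it does not depend on the normalization of the Green function.

Now take an array, a set $J$, and a curve $\gamma$ in $D_x$ that misses the union $\widehat V_J$ of the closed discs $2\overline V_i$, $i\in J$. Here $2V_i$ is concentric with $V_i$. For $\nu\in L^\infty(V)$ put $\nu^0=\nu\1_{V\setminus V_J}$ and
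\[
m^\nu=m_{w_{x,\nu}(D_x)}\big(w_{x,\nu}(\gamma),w_{x,\nu}(\widehat V_J)\big),\qquad \Delta_\gamma(\nu)=m^\nu-m^{\nu^0}.
\]

\begin{lem}\label{L:det}
There is an absolute constant $r_0>0$ such that, for fixed $\nu^0$, the function $\Delta_\gamma$ extends holomorphically in $\nu|_{V_J}$ to the complexified ball of radius $r_0$, and $|\Delta_\gamma|\le|J|$ there.
\end{lem}

\pf Pulled back by $w_{x,\nu}$, the Dirichlet integral becomes $\int\nabla u\cdot A_\nu\nabla u$, where
\[
A_\nu=\frac1{1-|\nu|^2}\begin{pmatrix}|1-\nu|^2&-2\Im\nu\\-2\Im\nu&|1+\nu|^2\end{pmatrix}.
\]
Let $\Theta$ be multiplication by $A_\nu-I$ on $L^2(V_J)^2$. It is rational in $(\Re\nu,\Im\nu)$, and we choose $r_0$ so that $\|\Theta\|\le1/4$ on the complexified ball.

Give $H^1_0(D_x)$ the inner product belonging to $\nu^0$. Put $P=P_\gamma$ and $Ru=\nabla u|_{V_J}$, so that $\|R\|\le1$. The inner product belonging to $\nu$ is then represented by $I+R^*\Theta R$. On distributions on $\gamma$, the Green energy of $D_x\setminus\widehat V_J$ is the same for $\nu$ and $\nu^0$. The ratio of the two Green energies of $D_x$ is $P(I+R^*\Theta R)^{-1}P$, acting on the range of $P$. By \eqref{e:det} and the multiplicativity of determinants,
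\[
\Delta_\gamma(\nu)=\log\det(I-X),\qquad X=(RP)^*\,\Theta(I+RR^*\Theta)^{-1}(RP).
\]

A function $u$ in the range of $P$ is harmonic in $2V_i$ for $i\in J$. By the mean value property, each partial derivative satisfies $|\partial_lu(z)|^2\le\|u\|^2/{\rm area}(V_i)$ for $z\in V_i$. Integrating over $V_J$, we see that the squared Hilbert-Schmidt norm of $RP$ is at most $2|J|$. So $X$ is holomorphic in $\Theta$, with operator norm at most $1/3$ and trace norm at most $2|J|/3$. The series for $\log\det(I-X)$ gives the claim. \qed

\section{SLE misses most small discs}\label{S:4}

\begin{prop}\label{P:sparse}
For every $\eps>0$ there is $L=L(\eps,\kappa)$ with the following property. For every circle domain $D$ with $N$ holes, every $\xi$, and any $M\ge0$ disjoint discs $B(\zeta_i,R_i)\subset D$,
\[
Q_{D,\xi}\big(\gamma\hbox{ meets at least $M/2$ of the discs }\overline B(\zeta_i,R_i/L)\big)\le2^N\eps^M .
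\]
In particular, $Q_{D,\xi}$ has total mass at most $2^N$.
\end{prop}

Throughout this section, $\sigma_i$ is the hitting time of $\overline B(\zeta_i,R_i/L)$.

\subsection{Nonpositive central charge}

If $\cc\le0$ then $Q_{D,\xi}\le\P_\xi$, so in this case the proposition follows from the next lemma.

\begin{lem}\label{L:H}
Proposition \ref{P:sparse} holds for $D=\HH$ and every $\kappa\le4$.
\end{lem}

\pf Let $L>16$ and let $\tau_i$ be the hitting time of $\overline B(\zeta_i,R_i/4)$. Put $\tilde p_i(t)=p_t(\zeta_i)\1_{\{\tau_i\le t<\sigma_i\}}$ and $A=\sum_i\int\tilde p_i^{\,2}dt$. If $\sigma_i<\infty$, then \eqref{e:ito} and Koebe's theorem give
\begin{equation}\label{e:gain}
\int\tilde p_i^{\,2}dt\ge\tfrac14\log(L/16).
\end{equation}

We first bound the cross terms. Suppose $\tau_j\le t$. Then ${\rm rad}_t(\zeta_j)\le R_j$, so Koebe's growth theorem gives $G_t(\cdot,\zeta_j)\le C$ on the circle of radius $R_j/2$ about $\zeta_j$. On that circle the harmonic measure of $\gamma[0,t]\cap B(\zeta_j,R_j)$ is at least $1/C$, by Beurling's estimate. By the maximum principle, for $i\ne j$, $G_t(\zeta_i,\zeta_j)$ is at most a constant times the harmonic measure of this set from $\zeta_i$. These sets are disjoint, so
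\[
\sum_{j:\,\tau_j<\tau_i}G_{\tau_i}(\zeta_i,\zeta_j)\le C\qquad\hbox{whenever }\tau_i<\infty .
\]
By \eqref{e:ito}, $\int\tilde p_i\tilde p_j\,dt\le\frac14G_{\tau_i}(\zeta_i,\zeta_j)$ when $\tau_j<\tau_i<\infty$. Hence
\begin{equation}\label{e:cross}
\int\Big(\sum_i\tilde p_i\Big)^2dt\le A+CM .
\end{equation}

Apply It\^o's formula to $\theta(\pi-\theta)$ with $\theta=\theta_t(\zeta_i)$. Its drift is
\[
\big[(\kappa-4)(\pi-2\theta)\cot\theta-\kappa\big]p_t^2\le-\kappa p_t^2 .
\]
Integrating over $[\tau_i,\sigma_i)$ and summing over $i$, we get
\[
\kappa A\le\frac{\pi^2}4M+{\cal N},\qquad {\cal N}=\sqrt\kappa\int\sum_i(\pi-2\theta_t(\zeta_i))\,\tilde p_i(t)\,dB_t .
\]
By \eqref{e:cross}, $\<{\cal N}\>\le\kappa\pi^2(A+CM)$. The inequality $\E\exp(\pi^{-2}{\cal N}-\frac12\pi^{-4}\<{\cal N}\>)\le1$ therefore yields
\[
\E\exp\big(\kappa A/(2\pi^2)\big)\le e^{CM}.
\]
If at least $M/2$ discs are hit, then $A\ge\frac M8\log(L/16)$ by \eqref{e:gain}. Markov's inequality finishes the proof. \qed

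\subsection{A supermartingale}

Let $A\subset\HH$ be a finite union of disjoint closed discs. Give each disc a label, $0$ or $\pi$, and let $\theta^*$ be the resulting function on $A$. Until $\gamma$ hits $A$, let $v_t$ minimize the Dirichlet integral among the functions in $H^1_0(\HH\setminus\gamma[0,t])$ that equal $\theta^*-\theta_t$ on $A$. Off $A$, the function $\theta_t+v_t$ is bounded and harmonic with boundary values $0$ and $\pi$, so it takes values in $(0,\pi)$. Put
\[
\cE_t(A)=\frac1\pi\int|\nabla v_t|^2,\qquad Y_t(A)=\exp\Big(-h\,\cE_t(A)+\frac\cc2m_\HH(\gamma[0,t],A)\Big).
\]
For $\kappa=4$, $Y_t$ is the local martingale that turns SLE into a level line of the free field in $\HH\setminus A$; see \cite{D1,IK,AB}.

\begin{lem}\label{L:super}
For every $\kappa\le4$, $Y_t(A)$ is a local supermartingale under $\P_\xi$ until $\gamma$ hits $A$.
\end{lem}

\pf {\it Step 1: the drift.} Let $\cG_t$ be the operator with kernel $G_t$, from distributions of finite energy on $A$ to restrictions to $A$ of $H^1_0$ functions. It is invertible. Put $\varsigma=\cG_t^{-1}(\theta^*-\theta_t)$. Then $v_t$ is the Green potential of $\varsigma$, and $\cE_t=2\<\varsigma,\theta^*-\theta_t\>$. Define
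\[
a_1=2\<\varsigma,p_t\>,\qquad a_2=2\<\varsigma,p_t^2\cot\theta_t\>,\qquad \Gamma=2\<\cG_t^{-1}p_t,p_t\>.
\]
All the functions in \eqref{e:ito} are smooth near $A$, and $\partial_t\cG_t=-4p_t\otimes p_t$. So It\^o's formula and \eqref{e:det} give
\begin{align*}
d\cE_t&=-2\sqrt\kappa\,a_1\,dB_t+\big[2(4-\kappa)a_2+2a_1^2+\kappa\Gamma\big]dt,\\
dm_\HH(\gamma[0,t],A)&=2\Gamma\,dt .
\end{align*}
Using $2\kappa h=6-\kappa$ and $\cc=h(3\kappa-8)$, we find that the drift of $Y_t$ is
\[
-2h(4-\kappa)\big(a_2-\tfrac12a_1^2+\Gamma\big)\,Y_t\,dt .
\]
It remains to show that $a_2-\frac12a_1^2+\Gamma\ge0$.

{\it Step 2: the sign.} Use the coordinate $z=g_t-W_t$, and let $D'$ be the complement in $\HH$ of the image of $A$. For $w=|w|e^{i\theta}$ and $p=-\Im(1/w)$, the Green function of $\HH$ has the expansion
\[
2p\,\Im z+2p^2\cot\theta\,\Im z^2+O(|z|^3).
\]
Hence $v_t=\Im(a_1z+a_2z^2+\cdots)$ near $0$. The Poisson kernel of $D'$ with pole $0$ is $p_t$ minus the Green potential of $\cG_t^{-1}p_t$. It therefore satisfies
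\begin{equation}\label{e:pois}
{\cal P}(iy)=1/y-\Gamma y+o(y).
\end{equation}

On the universal cover of $D'$ there is a holomorphic function $F$ with values in $\HH$ and $\arg F=\theta_t+v_t$. We normalize it so that $F=z\exp(a_1z+a_2z^2+\cdots)$ on a chosen lift of a small half disc about $0$. On this lift,
\begin{equation}\label{e:F}
\Im\big(-1/F(iy)\big)=1/y+\big(a_2-\tfrac12a_1^2\big)y+o(y).
\end{equation}
A deck transformation $g$ multiplies $F$ by a number $\chi(g)>0$, and $\chi(g^{-1})=1/\chi(g)$. Let ${\cal P}_g$ be the Poisson kernel of the cover with pole at the lift of $0$ indexed by $g$, normalized to have singularity $\Im(-1/z)$. Then ${\cal P}=\sum_g{\cal P}_g$.

The positive harmonic function $\Im(-1/F)$ has singularity $\chi(g)^{-1}\Im(-1/z)$ at the lift indexed by $g$. Its Herglotz measure thus has atoms at these points, and
\[
\Im(-1/F)-{\cal P}\ \ge\ \sum_{g\ne1}\chi(g)^{-1}{\cal P}_g-\sum_{g\ne1}{\cal P}_g .
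\]
For $g\ne1$ put $H_g=\lim_{y\downarrow0}{\cal P}_g(iy)/y$. Symmetry of the Green function of the cover gives $H_g=H_{g^{-1}}$. Evaluate the last inequality at $iy$, divide by $y$ and let $y\downarrow0$. The boundary Harnack inequality allows us to take the limit term by term. By \eqref{e:pois} and \eqref{e:F},
\[
a_2-\tfrac12a_1^2+\Gamma\ \ge\ \sum_{g\ne1}\Big(\frac{\chi(g)+\chi(g)^{-1}}2-1\Big)H_g\ \ge\ 0 .
\]
\qed

\subsection{Positive central charge}

\noindent{\bf Proof of Proposition \ref{P:sparse} for $\cc>0$.} Write $D=\HH\setminus K$. As in \cite{AB}, we sort curves by the set $\Lambda$ of holes on their left. Fix $\Lambda$, label its holes $\pi$, and label the other holes $0$. Add the auxiliary holes $A_i=\overline B(\zeta_i,R_i/2L)$ with label $0$, and remove $A_i$ at time $\sigma_i$. That is, until $\gamma$ hits $K$, consider
\[
X_t=Y_t\Big(K\cup\bigcup_{i:\,\sigma_i>t}A_i\Big).
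\]
We have $X_0\le1$, and by Lemma \ref{L:super} $X$ is a local supermartingale between removals. The finite $\sigma_i$ are distinct. We claim that
\begin{equation}\label{e:jump}
X_{\sigma_i}\le\delta X_{\sigma_i-},\qquad \delta:=C(\log L)^{-\cc/2}.
\end{equation}

Let $t=\sigma_i$ and let $A$ be the union of the holes that remain. Choose a smooth cutoff $\eta_i$, equal to $1$ on $A_i$ and supported in $B(\zeta_i,3R_i/4L)$, with $|\nabla\eta_i|\le CL/R_i$. Let $v_t$ be the minimizer for $A$. Then $v_t-\eta_i(\theta_t+v_t)$ is admissible for $A\cup A_i$. Both $v_t$ and $\theta_t+v_t$ are harmonic in $B(\zeta_i,R_i/L)$, and the latter is bounded by $\pi$. So the correction is orthogonal to $v_t$ and has bounded Dirichlet integral. Thus
\[
\cE_t(A\cup A_i)\le\cE_t(A)+C .
\]

Removing $A_i$ lowers the loop mass by $m_{\HH\setminus A}(\gamma[0,t],A_i)$. Test \eqref{e:det} on the uniform probability measure on $\partial A_i$. Its Green energy in $\HH\setminus A\supset B(\zeta_i,R_i)$ is at least $\log(2L)$. After $\gamma[0,t]$ is deleted, its energy is at most $\log(2L\,{\rm rad}_t(\zeta_i)/R_i)\le\log8$. The determinant of an operator that is at least $I$ is at least its norm. Hence the loop mass drops by at least $\log(\log(2L)/\log8)$, which proves \eqref{e:jump}.

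Let $n_t$ be the number of removals up to time $t$. By \eqref{e:jump}, $\delta^{-n_t}X_t$ is a nonnegative local supermartingale. Suppose $\gamma$ misses $K$ and has exactly the holes of $\Lambda$ on its left. As $t\to\infty$, $\theta_t$ tends to $\pi$ on the left of $\gamma$ and to $0$ on its right, locally uniformly. So $\theta^*-\theta_t$ tends to $0$, with its gradient, in a neighbourhood of $K$. Cut it off there, and use the function $-\eta_i\theta_t$ for each auxiliary hole that is never removed. This test function shows that the energy in $X_t$ has limit superior at most $CM$. Therefore
\[
\liminf_{t\to\infty}X_t\ge e^{-CM}\exp\big(\tfrac\cc2m_\HH(\gamma,K)\big).
\]
By Fatou's lemma,
\[
\int_{\{\text{left holes}\,=\,\Lambda\}}\delta^{-n_\infty}\,dQ_{D,\xi}\le e^{CM}.
\]
Sum over the $2^N$ sets $\Lambda$, and choose $L$ so large that $\delta<1$ and $e^C\delta^{1/2}\le\eps$. \qed

\section{Analyticity of SLE observables}\label{S:5}

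\subsection{Partition functions}

\begin{thm}\label{T:main}
Let $0<\kappa\le4$ and $N,n\ge0$. For every set $\cA$ of homotopy classes, $Z_\cA(\xi,\s,\z)$ is real analytic jointly in $\xi$, $\s$ and $\z$. In particular, the partition function $Z(\xi,\s)$ is real analytic.
\end{thm}

\pf By {\bf(Q.2)} and \eqref{e:slit}, it suffices to treat the corresponding function $f(x)$ for circle domains. It is bounded by $2^N$. Fix $x_0$, $\Omega$ and an array, and let $x$ be near $x_0$.

{\it Step 1: decomposition.} Take Lawler's measure for the marked domain $D_{\Pi(x,\nu)}$, and let $Q^{x,\nu}$ be its image under $w_{x,\nu}^{-1}$. This is a measure on curves in $D_x$. For small $\nu$, the maps $w_{x,\tau\nu}$, $0\le\tau\le1$, realize the transport of homotopy classes. Hence $f(\Pi(x,\nu))=Q^{x,\nu}(\cA)$. Put
\[
J(\gamma)=\{i:\gamma\cap2\overline V_i=\emptyset\},\qquad f_J(x,\nu)=Q^{x,\nu}\big(\gamma\in\cA,\ J(\gamma)=J\big).
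\]
Then $f(\Pi(x,\nu))=\sum_Jf_J(x,\nu)$.

{\it Step 2: small sets $J$.} For $\|\nu\|\le1/2$ the maps $w=w_{x,\nu}$ are uniformly quasisymmetric on $\CC$. Let $\zeta_i$ be the image of the centre of $U_i$, and $R_i={\rm dist}(\zeta_i,w(\partial U_i))$. The discs $B(\zeta_i,R_i)$ are disjoint and lie in $w(D_x)$. Moreover $w(2\overline V_i)\subset\overline B(\zeta_i,R_i/L')$, where $L'$ depends only on the ratio $L$ and tends to $\infty$ with it. By Proposition \ref{P:sparse}, for any $\eps>0$ and all sufficiently large $L$,
\begin{equation}\label{e:bad}
Q^{x,\nu}\big(|J(\gamma)|\le M/2\big)\le2^N\eps^M .
\end{equation}

{\it Step 3: holomorphic extension.} Fix $J$ and put $\nu^0=\nu\1_{V\setminus V_J}$. The map $w_{x,\nu}\circ w_{x,\nu^0}^{-1}$ is conformal on $w_{x,\nu^0}(D_x\setminus\widehat V_J)$. Apply {\bf(Q.2)} to this map, and {\bf(Q.1)} to both deformed domains. On the event $\{J(\gamma)=J\}$ we obtain
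\begin{equation}\label{e:RN}
\frac{dQ^{x,\nu}}{dQ^{x,\nu^0}}(\gamma)=\Big(\frac{w'_{x,\nu^0}(\xi)}{w'_{x,\nu}(\xi)}\Big)^h\exp\Big(-\frac\cc2\Delta_\gamma(\nu)\Big).
\end{equation}
By Section \ref{S:2} and Lemma \ref{L:det}, this density extends holomorphically in $\nu|_{V_J}$ to a ball whose radius does not depend on the array, on $x$ or on $\gamma$. There it is bounded by $Ce^{|\cc|M/2}$. The mass of $Q^{x,\nu^0}$ is at most $2^N$. So the measures $F_J(\nu;dx)=f_J(x,\nu)\,dx$ satisfy (ii) of Theorem \ref{T:crit}. They satisfy (i) by \eqref{e:bad} with $\eps=1/2$.

{\it Step 4: continuity.} Take $M=1$ and $x=x_0$. By Lemma \ref{L:q}, the map $\nu\mapsto\Pi(x_0,\nu)$ on $L^\infty(V_1)$ has surjective derivative at $0$. It thus has a continuous right inverse near $x_0$ that sends $x_0$ to $0$. The term $f_{\{1\}}$ is continuous in $\nu$ by Step 3, and $f_\emptyset\le2^N\eps$ by \eqref{e:bad}. Hence $\limsup_{x\to x_0}|f(x)-f(x_0)|\le2^N\eps$. Since $\eps$ and $x_0$ are arbitrary, $f$ is continuous.

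Theorem \ref{T:crit} now shows that $f$ is real analytic near $x_0$. \qed

Taking $N=0$, or $\kappa=8/3$, we get the following.

\begin{cor}
{\rm(i)} For $\kappa\le4$, the probability that chordal ${\rm SLE}_\kappa$ in $\HH$ passes on prescribed sides of $z_1,\dots,z_n$ is real analytic in these points.

\noindent{\rm(ii)} The probability that ${\rm SLE}_{8/3}$ avoids $N$ given horizontal slits is real analytic in the slits.
\end{cor}

\subsection{Green's functions}

Let $N=0$ and $d=1+\kappa/8$. For distinct points $z_j\in\HH$, the limit
\[
{\sf G}_n(\xi,\z)=\lim_{r_1,\dots,r_n\downarrow0}\ \prod_jr_j^{d-2}\ \P_\xi\big({\rm dist}(z_j,\gamma)\le r_j\hbox{ for all }j\big)
\]
exists and is continuous \cite{RZ2}. The $d$-dimensional Minkowski content of $\gamma$ defines a measure ${\mathfrak m}_\gamma$ \cite{LR}, whose mass on bounded sets has moments of all orders \cite{RZ1}. By the estimates in these papers, ${\sf G}_n$ is the density of $\E_\xi[{\mathfrak m}_\gamma^{\otimes n}]$ off the diagonals. Wherever $\phi$ is conformal, ${\mathfrak m}_{\phi(\gamma)}=\phi_*(|\phi'|^d{\mathfrak m}_\gamma)$.

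\begin{thm}\label{T:green}
For $0<\kappa\le4$ and every $n\ge1$, the function ${\sf G}_n$ is real analytic.
\end{thm}

\pf Here $x=(\xi,\z)$, and $w=w_{x,\nu}$ depends only on $\nu$. We take $O$ so small that each $z_j$ stays in its own disc, away from $\Omega$ and from $\RR$. The map $w$ is conformal on these discs. Put
\[
F_J(\nu;d\xi\,d\z)=\prod_j|w'(z_j)|^{d-2}\,\Big(\int\1_{\{J(\gamma)=J\}}\,{\mathfrak m}_\gamma^{\otimes n}(d\z)\,Q^{x,\nu}(d\gamma)\Big)d\xi .
\]
This makes sense because $Q^{x,\nu}$ does not depend on $\z$. The transformation rule for ${\mathfrak m}$ gives $\sum_JF_J={\sf G}_n(\Pi(x,\nu))\,dx$.

Under $Q^{x,\nu}$, the content of the discs has all moments bounded uniformly in $\xi$ and in small $\nu$. Condition (i) of Theorem \ref{T:crit} follows from the Cauchy-Schwarz inequality and \eqref{e:bad} with $\eps=1/4$. Condition (ii) follows from \eqref{e:RN} and the analyticity of $|w'(z_j)|$ in $\nu$. As ${\sf G}_n$ is continuous, it is real analytic. \qed

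\section{The associated stochastic Komatu-Loewner evolution}\label{S:6}

Let $b_{\rm BMD}$ be the BMD domain constant of \cite[\S6.1]{CF}. Recall that ${\rm SKLE}_{\alpha,b}$ is driven by
\[
d\xi(t)=\alpha\,dB_t+b(\xi(t),\s(t))\,dt,
\]
while the slits $\s(t)$ move according to the Komatu-Loewner equation. The calculation below is the usual Girsanov argument (cf.\ \cite{D2,L3}). The new point is the analyticity of the term that it adds to the drift.

\begin{thm}
Let $0<\kappa\le4$. Parametrized by half-plane capacity in $D(\s)$, the curve with law $Q_{D(\s),\xi}/Z(\xi,\s)$ is ${\rm SKLE}_{\sqrt\kappa,b}$ with
\[
b=\kappa\,\partial_\xi\log Z-b_{\rm BMD}.
\]
The function $b+b_{\rm BMD}$ is real analytic, translation invariant and homogeneous of degree $-1$.
\end{thm}

\pf By \eqref{e:Q}, $Z$ is positive and invariant under real translations and dilations. So the last assertion follows from Theorem \ref{T:main}. Together with \cite[Lemma 6.1]{CF}, it shows that $b$ satisfies the Lipschitz condition under which \cite{CF} constructs ${\rm SKLE}_{\sqrt\kappa,b}$.

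Let $K$ be the union of the slits. Until $\gamma$ hits $K$, let $\phi_t$ be the conformal map of $\HH\setminus g_t(K)$ onto a standard slit domain $D(\s_t)$ with $\phi_t(z)=z+o(1)$, and put $\xi_t=\phi_t(W_t)$. We write $\phi'$ and $\phi''$ for the derivatives of $\phi_t$ at $W_t$. The half-plane capacity of $\gamma[0,t]$ in $D(\s)$ grows at rate $2\phi'^2$, and
\[
(\partial_t\phi_t)(W_t)=-3\phi''-\phi'^2\,b_{\rm BMD}(\xi_t,\s_t);
\]
see \cite[\S6]{CF} and \cite[\S2]{CFS}. Under $\P_\xi$, therefore,
\[
d\xi_t=\sqrt\kappa\,\phi'\,dB_t+\big[(\kappa/2-3)\phi''-\phi'^2b_{\rm BMD}\big]dt .
\]
By the Markov property of SLE and {\bf(Q.2)}, the density of $Q_{D(\s),\xi}$ with respect to $\P_\xi$ up to time $t$ is
\[
\1_{\{\gamma[0,t]\cap K=\emptyset\}}\exp\big(\tfrac\cc2m_\HH(\gamma[0,t],K)\big)\,\phi'^h\,Z(\xi_t,\s_t).
\]
Girsanov's theorem adds the drift $\kappa h\phi''/\phi'+\kappa\phi'\partial_\xi\log Z$ to $W_t$. Since $\kappa h=3-\kappa/2$, the terms in $\phi''$ cancel, and
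\[
d\xi_t=\sqrt\kappa\,\phi'\,d\widetilde B_t+\phi'^2\,b(\xi_t,\s_t)\,dt
\]
for a Brownian motion $\widetilde B$. The time change with rate $\phi'^2$ gives the stated equation. The slits obey the Komatu-Loewner equation by \cite[Theorem 2.3]{CF}. \qed

\begin{remark}\rm
In \cite[\S6.3]{CF} it is observed that the martingale behind the restriction property of ${\rm SLE}_{8/3}$ does not carry over to ${\rm SKLE}_{\sqrt{8/3},-b_{\rm BMD}}$. For $\kappa=8/3$ the curve above is ${\rm SLE}_{8/3}$ conditioned to avoid the slits, and it has the restriction property by \eqref{e:Q} and {\bf(Q.2)}. So restriction is restored by adding the real analytic term $\frac83\partial_\xi\log Z$ to the drift.
\end{remark}

\end{document}
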